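\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newcommand{\la}{\langle\,}
\newcommand{\ra}{\,\rangle}
\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}
\newcommand{\hgt}{\mathop{\rm ht}}
\newcommand{\Fol}{\mathop{\rm Fol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{{\cal O}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{df}{\quad Definition}
\newtheorem{prop}{\quad Proposition}

\title{Cayley graphs of CAT(0) groups:\\ failure of the uniform Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

A finitely generated group satisfies the uniform Tits alternative if it is virtually solvable, or if for every finite generating set two words of uniformly bounded length generate a non-abelian free group. In the second case the group is uniformly non-amenable: the isoperimetric constants of its Cayley graphs are bounded away from zero.

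This alternative is known for hyperbolic groups and for linear groups. We show that it is false for CAT(0) groups. We give a non-amenable torsion-free group that acts geometrically on the product of the Euclidean plane and the $4$-regular tree, and has $2$-element generating sets whose Cayley graphs have density arbitrarily close to $4$. So a non-amenable CAT(0) group need not be uniformly non-amenable.

We also find the exact rate of this failure. Over generating sets whose elements have length at most $L$, the least isoperimetric constant has order $1/\log L$, and the length needed to find a free subgroup has order $\log L$. Our example belongs to a family studied by Leary and Minasyan, and we determine which members of this family are uniformly non-amenable.

\end{abstract}
\vspace{5ex}

The paper is arranged as follows. Section~\ref{prel} fixes the terminology on Cayley graphs, trees and CAT(0) groups. Section~\ref{lm} describes Leary -- Minasyan groups, their action on the product of a Euclidean space and a tree, and the particular group $H$ we work with.

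In Section~\ref{unif} we review what is known about the uniform Tits alternative and uniform non-amenability. There we state the main result, Theorem~\ref{main}, which says that the CAT(0) group $H$ has neither property. Section~\ref{tools} contains two lemmas, and Theorem~\ref{main} is deduced from them in Section~\ref{pf1}.

Section~\ref{pf2} is devoted to Theorem~\ref{sharp}, which shows that the estimates of Theorem~\ref{main} are optimal up to constant factors. In Section~\ref{pf3} we prove Theorem~\ref{class}, a criterion for an arbitrary Leary -- Minasyan group to be uniformly non-amenable.

\section{Preliminaries}
\label{prel}

\subsection{Boundaries, density and free subgroups}

Let $G$ be a group with a generating set $A$ of $m$ elements. In the right Cayley graph of $G$, each vertex $g$ is the origin of $2m$ directed edges, which go to the vertices $ga$ ($a\in A^{\pm1}$).

Let $Y\subseteq G$ be finite and nonempty. Its {\em edge boundary} $\partial_*Y$ consists of the directed edges that start in $Y$ and end outside it. Its {\em inner boundary} $\partial Y$ is the set of origins of these edges. We put
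$$
\iota_*(G;A)=\inf_Y\frac{|\partial_*Y|}{|Y|},\qquad \Fol(G;A)=\inf_Y\frac{|\partial Y|}{|Y|}.
$$
These numbers are the {\em Cheeger constant} and the {\em F\o lner constant} of the Cayley graph. Clearly $\Fol(G;A)\le\iota_*(G;A)$. We will always bound $\iota_*$ from above and $\Fol$ from below, so our results hold for both constants. By F\o lner's criterion, each of them vanishes exactly when $G$ is amenable.

The {\em density} of a finite graph is the mean of its vertex degrees, and the density of the Cayley graph is the supremum of the densities of its finite subgraphs~\cite{Gu04}. It equals $2m-\iota_*(G;A)$.

Let $N(G;A)$ be the least $N$ such that some two words of length at most $N$ over $A^{\pm1}$ freely generate a free subgroup of rank $2$ in $G$. If there are no such words, we put $N(G;A)=\infty$. The following estimate is standard; compare~\cite{ABL}.

\begin{lm}
\label{freefol}
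If $N=N(G;A)$ is finite, then $\Fol(G;A)\ge\frac1{2N}$.
\end{lm}

\prf Fix $Y$, and for $w\in G$ let $d(w)$ be the number of $g\in Y$ with $gw\notin Y$. Then $d(ww')\le d(w)+d(w')$, and $d(a)\le|\partial Y|$ for $a\in A^{\pm1}$. Let $u$, $v$ be free generators of length at most $N$. Join $g\in Y$ to $gu$ whenever $gu\in Y$, and to $gv$ whenever $gv\in Y$. This gives a forest with $|Y|$ vertices and $2|Y|-d(u)-d(v)$ edges. Hence $|Y|<d(u)+d(v)\le2N|\partial Y|$.\eop

\subsection{Automorphisms of trees}

We refer to~\cite{Se80} for groups acting on trees. An automorphism of a tree that inverts no edge is either {\em elliptic} (it fixes a vertex) or {\em hyperbolic}. A hyperbolic automorphism preserves a unique line, its {\em axis}, and shifts it by a positive integer, its {\em translation length}. We need the following form of the ping-pong lemma~\cite[Lemma 2.6]{CM}.

\begin{prop}
\label{pp}
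Let $g$, $h$ be hyperbolic automorphisms of a tree. Suppose that their axes are disjoint, or meet in a segment that is shorter than both translation lengths. Then $g$ and $h$ freely generate a free group of rank $2$.
\end{prop}

\subsection{CAT(0) groups}

An isometric action is {\em geometric} if it is proper and cocompact. A {\em CAT(0) group} is a group that acts geometrically on a proper CAT(0) space. The general theory is in~\cite{BH}. Our proofs only use that the product of a Euclidean space and a locally finite tree, with the $\ell^2$ product metric, is a proper CAT(0) space.

\section{Leary -- Minasyan groups}
\label{lm}

Let $B$, $C$ be integer $n\times n$ matrices with nonzero determinants. We write $[v]$ for a vector $v\in\Z^n$ regarded as an element of a multiplicative group, so that $[v][w]=[v+w]$. Consider the HNN extension
\begin{equation}
\label{gbc}
G(B,C)=\la[\Z^n],\,t\mid t[Bu]t^{-1}=[Cu]\ \ (u\in\Z^n)\ra.
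\end{equation}
It is finitely presented and torsion-free. For $n=1$ it is a Baumslag -- Solitar group. For general $n$ these groups were studied by Leary and Minasyan~\cite{LM}, who found among them the first CAT(0) groups that are not biautomatic.

The {\em height} $\hgt g$ of an element $g$ is its exponent sum in $t$. This is a homomorphism onto $\Z$. We will use two actions of $G(B,C)$.

\begin{itemize}
\item
The group acts without inversions on its Bass -- Serre tree $T$, which is regular of degree $|\det B|+|\det C|$. The action is transitive on vertices, and the stabilizer of the base vertex $o$ is $[\Z^n]$. In particular, every elliptic element has height $0$.

\item
Put $M=CB^{-1}$. Let $[v]$ act on $\mathbb R^n$ as the translation by $v$, and let $t$ act as the linear map $M$. The relations~(\ref{gbc}) are respected, so we get an affine action $\rho$. The linear part of $\rho(g)$ is $M^{\hgt g}$.
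\end{itemize}

The next statement is from~\cite{LM}. We include its short proof.

\begin{prop}
\label{cat0}
Suppose that $M$ preserves a Euclidean metric on $\mathbb R^n$. Then the diagonal action of $G(B,C)$ on $\mathbb R^n\times T$ is geometric.
\end{prop}

\prf The action is isometric. Since $T$ is locally finite, the elements that move $o$ by at most a given distance form finitely many left cosets of $[\Z^n]$. In each coset, only finitely many elements move $0\in\mathbb R^n$ by at most this distance. So the action is proper.

Any point of $\mathbb R^n\times T$ can be moved to a point whose second coordinate lies in the ball of radius $1$ around $o$. This ball is invariant under $[\Z^n]$, so we can then move the first coordinate into the unit cube. So the action is cocompact.\eop

Now we define our main example. Let
$$
\omega=\frac{1+\sqrt{-7}}2,\qquad\OO=\Z+\Z\omega\subset\mathbb C.
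$$
We have $\omega+\bar\omega=1$, $\omega\bar\omega=2$ and $\omega^2=\omega-2$. So $\OO$ is both a ring and a lattice in the plane. Put
$$
H=\la[\OO],\,t\mid t[\bar\omega z]t^{-1}=[\omega z]\ \ (z\in\OO)\ra.
$$
This is the group~(\ref{gbc}) in which $B$ and $C$ are the multiplications by $\bar\omega$ and $\omega$. Setting $a=[1]$, $b=[\omega]$ and taking $z=1$, $z=\omega$, we obtain the presentation
\begin{equation}
\label{pres}
H=\la a,b,t\mid ab=ba,\ \ tab^{-1}t^{-1}=b,\ \ ta^2t^{-1}=a^{-2}b\ra.
\end{equation}

Here $\det B=\det C=2$, so $T$ is the $4$-regular tree $T_4$. The map $M$ is the multiplication by
$$
\lambda=\frac{\omega}{\bar\omega}=\frac{-3+\sqrt{-7}}4.
$$
It is a rotation because $|\lambda|=1$. By Proposition~\ref{cat0}, the group $H$ acts geometrically on $\mathbb R^2\times T_4$.

\section{The uniform Tits alternative and the density of Cayley graphs}
\label{unif}

\begin{df}
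A finitely generated group $G$ satisfies the {\em uniform Tits alternative} if it is virtually solvable or $\sup_AN(G;A)<\infty$. It is {\em uniformly non-amenable} if $\inf_A\Fol(G;A)>0$. In both cases $A$ runs over all finite generating sets of $G$.
\end{df}

Uniform non-amenability in this sense was introduced by Arzhantseva, Burillo, Lustig, Reeves, Short and Ventura~\cite{ABL}. A stronger version, defined through the regular representation, was studied by Osin~\cite{Os02}. By Lemma~\ref{freefol}, a non-amenable group that satisfies the uniform Tits alternative is uniformly non-amenable. This in turn implies uniform exponential growth~\cite{ABL}.

The uniform Tits alternative holds for many groups related to non-positive curvature. It was proved for hyperbolic groups by Koubi~\cite{Kou}, for linear groups by Breuillard and Gelander~\cite{BG}, and for subgroups of mapping class groups by Mangahas~\cite{Man}. Dey, Kapovich and Liu~\cite{DKL} obtained a quantitative Tits alternative in pinched negative curvature. In particular, the alternative holds for a group acting geometrically on a CAT(0) space if this space is Gromov hyperbolic or symmetric. Further positive results, on uniform growth, are due to Breuillard and Fujiwara~\cite{BF}, Kar and Sageev~\cite{KS}, and Gupta, Jankiewicz and Ng~\cite{GJN}. Also, all finitely generated groups with positive first $\ell^2$-Betti number are uniformly non-amenable in the sense of the Cheeger constant~\cite{LPV}.

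On the other hand, there are non-amenable groups that are not uniformly non-amenable. The simplest one is the Baumslag -- Solitar group $BS(2,3)$; see~\cite{ABL,Os02}. Minasyan and Osin~\cite{MO} gave an acylindrically hyperbolic example. Recently Sauer and Schesler showed that even uniform exponential growth fails for Thompson's group $V$~\cite{SS1} and for a certain acylindrically hyperbolic group~\cite{SS2}. These results do not provide a CAT(0) example. For instance, $BS(2,3)$ has a distorted cyclic subgroup and $V$ has a free abelian subgroup of infinite rank, and neither can occur in a CAT(0) group~\cite{BH}.

So one asks whether all CAT(0) groups satisfy the uniform Tits alternative, or at least whether the non-amenable ones are uniformly non-amenable. As far as we know, both questions have been open. The answer to both is negative.

\begin{thm}
\label{main}
The group $H$ given by~{\rm(\ref{pres})} is torsion-free, acts geometrically on $\mathbb R^2\times T_4$, and contains a free subgroup of rank $2$. For every $k\ge1$, the set $A_k=\{a^{2^k},t\}$ generates $H$ and satisfies
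$$
\iota_*(H;A_k)\le\frac2{2k+1},\qquad N(H;A_k)>\frac k2.
$$
So the densities of these Cayley graphs tend to $4$. The CAT(0) group $H$ is non-amenable, is not uniformly non-amenable, and does not satisfy the uniform Tits alternative.
\end{thm}

The product of $\Z^2$ and a free group of rank $2$ acts geometrically on the same space. For this product $N(G;A)=1$ for every $A$, since some two generators have non-commuting images in the free factor. Hence the two uniform properties are not determined by the CAT(0) space.

The proof joins two known ideas. The device of replacing a generator by a high power of it is the one used for Baumslag -- Solitar groups in~\cite{ABL,Os02}, where it comes from the failure of the Hopf property. Leary and Minasyan~\cite{LM} discovered that groups of the form~(\ref{gbc}) can be CAT(0) and non-Hopfian at once. We show that the device works in their setting, and we determine how far it goes.

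\section{Boxes of bounded height}
\label{tools}

The finite subgraphs we use consist of several copies of a large box in $\Z^n$, placed at consecutive heights.

\begin{lm}
\label{box}
Suppose that $G=G(B,C)$ is generated by $A=\{[v_1],\ldots,[v_r],t\}$. Let $J$ be a set of $h$ consecutive integers such that $t^j[v_i]t^{-j}\in[\Z^n]$ for all $j\in J$ and all $i$. Then $\iota_*(G;A)\le\frac2h$.
\end{lm}

\prf Write $t^j[v_i]t^{-j}=[w_{ij}]$. For an integer $R\ge1$ let
$$
Y_R=\bigl\{\,[z]t^j\ :\ z\in\{1,\ldots,R\}^n,\ j\in J\,\bigr\}.
$$
The height of $[z]t^j$ is $j$, and the base group of an HNN extension embeds into it. So $|Y_R|=hR^n$.

An edge labelled by $t$ leaves $Y_R$ only from the largest height, and an edge labelled by $t^{-1}$ only from the smallest one. This gives $2R^n$ boundary edges. For the other labels we have
$$
[z]t^j\cdot[v_i]^{\pm1}=[z\pm w_{ij}]t^j.
$$
For fixed $i$, $j$ and a fixed sign, at most $\|w_{ij}\|_1R^{n-1}$ points $z$ are shifted out of the box. The vectors $w_{ij}$ do not depend on $R$. Therefore $|\partial_*Y_R|=2R^n+O(R^{n-1})$, and it remains to let $R\to\infty$.\eop

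For the group $H$, the admissible range of heights is given by divisibility in $\OO$.

\begin{lm}
\label{div}
Let $z\in\OO$ and $j\in\Z$. Put $\pi=\bar\omega$ if $j\ge0$, and $\pi=\omega$ if $j<0$. The following are equivalent:

{\rm(a)} $t^j[z]t^{-j}\in[\OO]$;

{\rm(b)} $\lambda^jz\in\OO$;

{\rm(c)} $z\in\pi^{|j|}\OO$.

\noindent If they hold, then $t^j[z]t^{-j}=[\lambda^jz]$, and either $z=0$ or $|z|^2\ge2^{|j|}$.
\end{lm}

\prf We treat $j\ge0$. For $j<0$ one exchanges $t$ with $t^{-1}$ and $\omega$ with $\bar\omega$.

The map $\rho(t^j[z]t^{-j})$ is the translation by $\lambda^jz$. So (a) implies (b), together with the equality $t^j[z]t^{-j}=[\lambda^jz]$.

Suppose that (b) holds, that is, $\omega^jz\in\bar\omega^j\OO$. Expanding $(\omega+\bar\omega)^{2j}=1$, we find $\alpha,\beta\in\OO$ with $\alpha\omega^j+\beta\bar\omega^j=1$. Multiplying this by $z$ gives (c).

For $y\in\OO$ and $j\ge1$, the defining relations give $t[\bar\omega^jy]t^{-1}=[\bar\omega^{j-1}\omega y]$. So (c) implies (a) by induction on $j$.

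Finally, if $y=p+q\omega\in\OO$ is nonzero, then $|y|^2=p^2+pq+2q^2$ is a positive integer. Since $|\pi|^2=2$, condition (c) gives the last claim.\eop

\section{Proof of Theorem 1}
\label{pf1}

We saw in Section~\ref{lm} that $H$ is torsion-free and acts geometrically on $\mathbb R^2\times T_4$.

Let us find a free subgroup. The element $t$ has nonzero height and moves $o$ to an adjacent vertex. So it is hyperbolic with translation length $1$, and its axis $\ell$ passes through the vertices $t^jo$. The stabilizers of vertices lie in the kernel of the height, so the rule $go\mapsto\hgt g$ assigns a height to each vertex. The element $a=[1]$ fixes $o$ and preserves these heights. By Lemma~\ref{div}, it fixes no vertex $t^jo$ with $j\ne0$. Hence $a\ell\cap\ell=\{o\}$. By Proposition~\ref{pp}, the elements $t$ and $ata^{-1}$ freely generate a free group. In particular, $H$ is neither amenable nor virtually solvable.
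\vspace{1ex}

Put $x_k=a^{2^k}=[2^k]$ for $k\ge0$. Since $2^k=\omega^k\bar\omega^k$, Lemma~\ref{div} gives
\begin{equation}
\label{conj}
t^jx_kt^{-j}=[2^k\lambda^j]\qquad(-k\le j\le k).
\end{equation}

We check that $A_k=\{x_k,t\}$ generates $H$. We have $\lambda+2+\lambda^{-1}=\frac12$. So for every $k\ge1$, it follows from~(\ref{conj}) that
$$
(tx_kt^{-1})\,x_k^2\,(t^{-1}x_kt)=[2^k(\lambda+2+\lambda^{-1})]=x_{k-1}.
$$
Thus the subgroup generated by $A_k$ contains $x_{k-1},\ldots,x_0=a$. By the last relation in~(\ref{pres}), it also contains $b=a^2ta^2t^{-1}$.

By~(\ref{conj}), Lemma~\ref{box} applies to $A_k$ with $J=\{-k,\ldots,k\}$. This gives $\iota_*(H;A_k)\le\frac2{2k+1}$.
\vspace{1ex}

It remains to estimate $N(H;A_k)$. Let $w$ be a word of length at most $2k$ over $A_k^{\pm1}$ whose exponent sum in $t$ is zero. The exponent sum of every prefix of $w$ lies between $-k$ and $k$. Hence $w$ is freely equal to a product of words $t^jx_k^{\pm1}t^{-j}$ with $|j|\le k$. By~(\ref{conj}), it represents an element of the abelian group $[\OO]$.

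Now let $u$, $v$ be any words of length at most $k/2$. The previous paragraph applies to $uvu^{-1}v^{-1}$ and to $u^{-1}v^{-1}uv$, so these two elements commute in $H$. They do not commute in the free group with basis $u$, $v$, since their products in the two orders are distinct reduced words. Therefore $N(H;A_k)>k/2$.

Theorem~\ref{main} is proved.
\vspace{1ex}

{\bf Remark.} The uniform Tits alternative is often stated in a stronger form, in which $A$ runs over all finite subsets that generate a subgroup that is not virtually solvable. This form fails in every group that contains $H$. So it also fails for CAT(0) groups such as the free product $H*\Z$.

\section{Proof of Theorem 2}
\label{pf2}

The elements of $A_k$ have length at most $2^k$ in the generators $a$, $b$, $t$. The next result shows that no generating set with elements of this length does better, apart from a constant factor. For $L\ge2$, let ${\cal A}(L)$ be the family of all generating sets of $H$ whose elements have length at most $L$ in $a$, $b$, $t$.

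\begin{thm}
\label{sharp}
Let $L\ge2$ and $k=\lfloor\log_2L\rfloor$. Then
$$
\frac k2<\max_{A\in{\cal A}(L)}N(H;A)\le2\log_2L+9
$$
and
$$
\frac1{4\log_2L+18}\le\min_{A\in{\cal A}(L)}\Fol(H;A)\le\min_{A\in{\cal A}(L)}\iota_*(H;A)\le\frac2{2k+1}.
$$
\end{thm}

The two bounds that involve $k$ follow from Theorem~\ref{main}, since $A_k\in{\cal A}(L)$. In view of Lemma~\ref{freefol}, it is enough to prove that $N(H;A)\le2\log_2L+9$ for every $A\in{\cal A}(L)$. The idea is that a long overlap of two axes in the tree produces an exponentially long translation of the plane.

Since $A$ generates $H$, it contains an element $g$ of height $m\ne0$. This element is hyperbolic. Let $\ell$ be its axis and $\tau$ its translation length. The group $H$ is transitive on the vertices of $T_4$, so it preserves no line. Choose $s\in A$ with $s\ell\ne\ell$, and put $h=sgs^{-1}$. Then $h$ has height $m$, axis $s\ell$ and translation length $\tau$. In particular, $h\ne g$.

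We claim that if $\ell\cap s\ell$ contains a segment of length $q\tau$, where $q\ge1$ is an integer, then
\begin{equation}
\label{overlap}
q\le2\log_2L+6.
\end{equation}

Such a segment can be taken in the form $[p,g^qp]$, where $p$ is a vertex. Suppose that $g$ and $h$ move along it in opposite directions. Then $hg$ fixes $p$, which is impossible because $\hgt(hg)=2m\ne0$. So the directions agree, and $hg^jp=g^{j+1}p$ for $0\le j\le q-1$. It follows that the nontrivial element
$$
c=h^{-1}g=sg^{-1}s^{-1}g
$$
fixes both $p$ and $g^{q-1}p$.

Write $p=fo$ with $f\in H$, and put $g_1=f^{-1}g^{q-1}f$. The element $f^{-1}cf$ fixes $o$ and $g_1o$. Therefore
$$
f^{-1}cf=[z],\qquad g_1^{-1}[z]g_1=[z']
$$
for some nonzero $z,z'\in\OO$. The linear part of $\rho(g_1)$ is the multiplication by $\lambda^{m(q-1)}$, so $z'=\lambda^{-m(q-1)}z$. By Lemma~\ref{div},
$$
|z|^2\ge2^{|m|(q-1)}\ge2^{q-1}.
$$

On the other hand, $\rho(f)$ is an isometry of the plane, so $\rho(c)$ is a translation by a vector of length $|z|$. The isometries $\rho(a)$, $\rho(b)$, $\rho(t)$ move the origin by $1$, $\sqrt2$ and $0$, respectively. The element $c$ has length at most $4L$ in these generators. Hence $|z|\le4\sqrt2\,L$. We get $2^{q-1}\le32L^2$, which is~(\ref{overlap}).

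Now take $q=\lfloor2\log_2L\rfloor+7$. By the claim, $\ell\cap s\ell$ is empty or is a segment of length less than $q\tau$. The elements $g^q$ and $sg^qs^{-1}$ have axes $\ell$, $s\ell$ and translation length $q\tau$. By Proposition~\ref{pp}, they freely generate a free group. Their lengths over $A^{\pm1}$ are at most $q+2\le2\log_2L+9$.

Theorem~\ref{sharp} is proved.

\section{Proof of Theorem 3}
\label{pf3}

We return to an arbitrary group $G(B,C)$, with no assumption on $M=CB^{-1}$. Its behaviour is governed by the integer polynomial
$$
\Delta(x)=\det(xB-C).
$$
Recall that an integer polynomial is {\em primitive} if no prime divides all of its coefficients.

\begin{thm}
\label{class}
For $G=G(B,C)$ the following are equivalent:

{\rm(i)} the polynomial $\Delta$ is not primitive;

{\rm(ii)} some quotient of $G$ has a non-abelian free subgroup of finite index;

{\rm(iii)} $\sup_AN(G;A)<\infty$;

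{\rm(iv)} $G$ is uniformly non-amenable.

\noindent If $\Delta$ is primitive, then for every $k\ge1$ the group $G$ has a generating set $A$ of $n+1$ elements with $\iota_*(G;A)\le\frac2{k+1}$.
\end{thm}

For $n=1$, primitivity means that the two exponents of the Baumslag -- Solitar group are coprime, and we recover the known examples. The passage from (i) to (ii) is close to a criterion of Howie~\cite{How} for a group to be large. The passage from (ii) to (iv) is in~\cite{ABL}. We give the arguments for completeness; the new part is the last assertion.
\vspace{1ex}

Assume (i), and let a prime $p$ divide all coefficients of $\Delta$. Put $\Lambda=\mathbb F_p[x,x^{-1}]$ and
$$
W=\Lambda^n/(xB-C)\Lambda^n.
$$
The matrix $xB-C$ is singular over the domain $\Lambda$. So the module $W$ has positive rank, and hence it is infinite. Let $V$ and $E$ be the images of $\Z^n$ and $B\Z^n$ in $W$. They are finite groups, $V$ generates $W$ as a module, and $xE$ is the image of $C\Z^n$. Multiplication by $x$ is an isomorphism between the subgroups $E$ and $xE$ of $V$.

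If $E=V$, then $xV=V$, so $V$ is a submodule and $W=V$ is finite. Thus $E$ and $xE$ are proper subgroups of $V$. The group $G$ maps onto the HNN extension
$$
Q=\la[V],\,t\mid t[e]t^{-1}=[xe]\ \ (e\in E)\ra
$$
of a finite group. The group $Q$ is virtually free~\cite{Se80}. It acts geometrically on a regular tree of degree $2|V|/|E|\ge4$, so it is not virtually cyclic. This gives (ii).

Assume (ii). Let $Q$ be such a quotient, with a non-abelian free subgroup $Q_0$ of index $d$. For any finite generating set $A$ of $G$, Schreier's method shows that $Q_0$ is generated by the images of some words of length at most $2d-1$ over $A^{\pm1}$. Two of these images do not commute, so they freely generate a free subgroup of $Q_0$. The same two words then freely generate a free subgroup of $G$. This gives (iii), and (iv) follows by Lemma~\ref{freefol}.
\vspace{1ex}

It remains to prove the last assertion, which also shows that (iv) implies (i). Let $\Delta$ be primitive. Define subgroups of $\Z^n$ by $P_0=\Z^n$ and
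$$
P_k=\{\,v\in\Z^n\ :\ v,Mv,\ldots,M^{k-1}v\in B\Z^n\,\}\qquad(k\ge1).
$$
Since $MB\Z^n=C\Z^n\subseteq\Z^n$, both $P_{k+1}$ and $MP_{k+1}$ are contained in $P_k$. The defining relations give
\begin{equation}
\label{pk}
t^j[v]t^{-j}=[M^jv]\in[\Z^n]\qquad(v\in P_k,\ 0\le j\le k).
\end{equation}
The map $v\mapsto M^kv$ induces an embedding of $P_k/P_{k+1}$ into $\Z^n/B\Z^n$. So the index $d_k$ of $P_{k+1}$ in $P_k$ is at most $|\det B|$. In particular, every $P_k$ has rank $n$. We claim that
\begin{equation}
\label{sum}
P_k=P_{k+1}+MP_{k+1}\qquad(k\ge0).
\end{equation}

Choose bases in $P_{k+1}$ and $P_k$. Let $B_k$ and $C_k$ be the integer matrices of the two maps $P_{k+1}\to P_k$ given by $v\mapsto v$ and $v\mapsto Mv$. Then $|\det B_k|=d_k$, and $C_kB_k^{-1}$ is the matrix of $M$ in the chosen basis of $P_k$. If $\chi$ is the characteristic polynomial of $M$, then $\Delta=\det B\cdot\chi$ and
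$$
\det(xB_k-C_k)=\pm d_k\,\chi(x)=\pm\frac{d_k}{|\det B|}\,\Delta(x).
$$
The left-hand side has integer coefficients, and $\Delta$ is primitive. So $d_k/|\det B|$ is an integer. It is positive and at most $1$, whence $\det(xB_k-C_k)=\pm\Delta(x)$.

If~(\ref{sum}) were false, then for some prime $p$ there would be a nonzero homomorphism $P_k\to\mathbb F_p$ that vanishes on $P_{k+1}$ and on $MP_{k+1}$. It is given by a nonzero row vector over $\mathbb F_p$ that annihilates both $B_k$ and $C_k$. Then $\det(xB_k-C_k)$ is zero modulo $p$, which contradicts the primitivity of $\Delta$. This proves~(\ref{sum}).

By~(\ref{pk}) and~(\ref{sum}), the subgroup generated by $t$ and $[P_{k+1}]$ contains $[P_k]$. By induction, $t$ and $[P_k]$ generate $G$ for every $k$. So if $v_1,\ldots,v_n$ is a basis of $P_k$, then $A=\{[v_1],\ldots,[v_n],t\}$ generates $G$. By~(\ref{pk}), Lemma~\ref{box} applies with $J=\{0,\ldots,k\}$ and gives $\iota_*(G;A)\le\frac2{k+1}$.

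Theorem~\ref{class} is proved.
\vspace{1ex}

For the group $H$ one has $\Delta(x)=2x^2+3x+2$. In the basic example of~\cite{LM}, the matrices $B$ and $C$ are the multiplications by $2-i$ and $2+i$ in $\Z[i]$, and $\Delta(x)=5x^2-6x+5$. So that CAT(0) group is not uniformly non-amenable either. Further, for any $d\ge2$ the matrices
$$
B=\begin{pmatrix}1&0\\0&d\end{pmatrix},\qquad C=\begin{pmatrix}0&-d\\1&-1\end{pmatrix}
$$
give the primitive polynomial $dx^2+x+d$. Its roots are non-real and have modulus $1$, so $M$ preserves a Euclidean metric. Hence a group that is not uniformly non-amenable acts geometrically on the product of the plane with any regular tree of even degree $2d\ge4$.

Two questions are left open by these examples. The group $H$ has uniform exponential growth, like every finitely generated HNN extension with a proper associated subgroup~\cite{BdH}. So we do not decide whether all CAT(0) groups of exponential growth have uniform exponential growth. Also, the construction depends on the rotation $M$. We do not know whether there is a non-amenable counterexample that acts geometrically on a geodesically complete CAT(0) space with no Euclidean factor.

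\begin{thebibliography}{99}

\bibitem{ABL}
G.\,N. Arzhantseva, J. Burillo, M. Lustig, L. Reeves, H. Short, E. Ventura. Uniform non-amenability. Adv. Math. 197 (2005), 499--522.

\bibitem{BF}
E. Breuillard, K. Fujiwara. On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{BG}
E. Breuillard, T. Gelander. Uniform independence in linear groups. Invent. Math. 173 (2008), 225--263.

\bibitem{BH}
M.\,R. Bridson, A. Haefliger. Metric spaces of non-positive curvature. Springer, 1999.

\bibitem{BdH}
M. Bucher, P. de la Harpe. Free products with amalgamation, and HNN-extensions of uniformly exponential growth. Math. Notes 67 (2000), 686--689.

\bibitem{CM}
M. Culler, J.\,W. Morgan. Group actions on $\mathbb R$-trees. Proc. London Math. Soc. (3) 55 (1987), 571--604.

\bibitem{DKL}
S. Dey, M. Kapovich, B. Liu. Ping-pong in Hadamard manifolds. M\"unster J. Math. 12 (2019), 453--471.

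\bibitem{Gu04}
V.\,S. Guba. On the properties of the Cayley graph of Richard Thompson's group $F$. Internat. J. Algebra Comput. 14 (2004), 677--702.

\bibitem{GJN}
R. Gupta, K. Jankiewicz, T. Ng. Groups acting on CAT(0) cube complexes with uniform exponential growth. Algebr. Geom. Topol. 23 (2023), 13--42.

\bibitem{How}
J. Howie. Free subgroups in groups of small deficiency. J. Group Theory 1 (1998), 95--112.

\bibitem{KS}
A. Kar, M. Sageev. Uniform exponential growth for CAT(0) square complexes. Algebr. Geom. Topol. 19 (2019), 1229--1245.

\bibitem{Kou}
M. Koubi. Croissance uniforme dans les groupes hyperboliques. Ann. Inst. Fourier 48 (1998), 1441--1453.

\bibitem{LM}
I.\,J. Leary, A. Minasyan. Commensurating HNN extensions: nonpositive curvature and biautomaticity. Geom. Topol. 25 (2021), 1819--1860.

\bibitem{LPV}
R. Lyons, M. Pichot, S. Vassout. Uniform non-amenability, cost, and the first $\ell^2$-Betti number. Groups Geom. Dyn. 2 (2008), 595--617.

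\bibitem{Man}
J. Mangahas. Uniform uniform exponential growth of subgroups of the mapping class group. Geom. Funct. Anal. 19 (2010), 1468--1480.

\bibitem{MO}
A. Minasyan, D. Osin. Acylindrically hyperbolic groups with exotic properties. J. Algebra 522 (2019), 218--235.

\bibitem{Os02}
D.\,V. Osin. Weakly amenable groups. Contemp. Math. 298 (2002), 105--113.

\bibitem{SS1}
R. Sauer, E. Schesler. Non-uniform exponential growth and the decay of growth rates in growing dimensions. arXiv:2605.30163, 2026.

\bibitem{SS2}
R. Sauer, E. Schesler. An acylindrically hyperbolic group of non-uniform exponential growth. arXiv:2606.15945, 2026.

\bibitem{Se80}
J.-P. Serre. Trees. Springer, 1980.

\end{thebibliography}

\end{document}
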